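\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{booktabs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\RP{\mathbb{RP}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SO{\mathrm{SO}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\title[Borel Anosov groups with sphere boundary]{Borel Anosov groups with sphere boundary,\\ Euler characteristic and real K-theory}
\author{Claude}
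\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Borel Anosov subgroups of split real Lie groups whose boundary is a sphere of dimension $n-1$, with $n$ a multiple of four. We prove that, if the Euler characteristic of the group is non-zero, then the limit sphere is stably null-homotopic. This doubles the divisibility condition imposed by transversality. In particular, the fundamental group of a closed negatively curved manifold of dimension at least four has no Borel Anosov representation into $\SL(d,\R)$ unless $d\equiv0,\pm1\pmod{16}$, and has none into $\SO(4,4)$ or the split forms of $F_4$ and $E_6$. In dimension four this cannot be deduced from the transversality of the limit set alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In the present paper, we consider the problem of deciding which higher-dimensional groups can be Borel Anosov. A question of Sambarino asks whether every Borel Anosov subgroup of $\SL(d,\R)$ is virtually a free group or a surface group. The known positive answers all come from showing that the flag manifold has no room for a larger limit set. This strategy stops at $d=7$, where the flag manifold contains three-dimensional spheres of pairwise transverse flags. We give an obstruction of a different kind, which uses the action of the group on such a sphere. For a positive integer $n$, set
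\begin{equation}\label{eq:phi}
\varphi(n)=\#\{\,1\le s\le n \mid s\equiv 0,1,2,4 \pmod 8\,\}.
\end{equation}
Our first result is the following.

\begin{thma}\label{thm:A}
Let $\Gamma<\SL(d,\R)$ be a Borel Anosov subgroup whose boundary is homeomorphic to $S^{n-1}$, where $n$ is a positive multiple of $4$. If $\chi(\Gamma)\neq0$, then
\[
d\equiv 0,\pm1 \pmod{2^{\varphi(n)+1}}.
\]
\end{thma}

For $n=4,8,12,16$ the modulus is $16$, $32$, $256$ and $512$, respectively. In each case it is twice the modulus that follows from the existence of a transverse $(n-1)$-sphere. Closed negatively curved four-manifolds have positive Euler characteristic, and in higher dimensions transversality already gives the modulus $16$. We thus obtain a statement with no hypothesis on $\chi$.

\begin{cora}\label{cor:B}
Let $M$ be a closed negatively curved manifold of dimension at least four. If $\pi_1(M)$ admits a Borel Anosov representation into $\SL(d,\R)$, then $d\equiv0,\pm1\pmod{16}$. In particular, there is no such representation for $d\le14$.
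\end{cora}

The Borel condition cannot be replaced by the Anosov condition for the middle root. Indeed, a uniform lattice of $\mathrm{Spin}(4,1)$ is $P_4$-Anosov in $\SL(8,\R)$ via the spin representation.

\subsection{Sambarino's question and transverse spheres}\label{ssec:history}
Anosov representations were introduced by Labourie \cite{Lab06} and extended to all hyperbolic groups by Guichard--Wienhard \cite{GW12}. Sambarino's question was answered positively by Canary--Tsouvalas for $d=3,4$ in \cite{CT20}, by Tsouvalas for $d\equiv2\pmod4$ in \cite{Tso20}, and by Dey for $d\not\equiv0,\pm1\pmod 8$, $d\neq5$, in \cite{Dey25}. Analogous results for other groups can be found in \cite{DGR24,KT,ER,KN26}.

In the opposite direction, Evans--Riestenberg \cite{ER} used spinors to construct transverse spheres of arbitrarily large dimension in full flag manifolds, and proved their maximality by means of topological K-theory. The smallest examples include three-spheres for the split groups of type $G_2$, $B_3$ and $D_4$, and hence for $\SL(7,\R)$ and $\SL(8,\R)$. This raises the problem of whether spheres of this kind can be limit sets; compare \cite[Question 0.20]{ER}. Li \cite{Li26} has recently excluded limit three-spheres for $G_2$ and $B_3$. His theorem concerns $\mathrm{PO}(p,q)$ with $p>q$, and he points out that it fails for $\mathrm{PO}(4,4)$, by an example of Monclair. Theorem \ref{thm:A} solves the problem for three-spheres, in the negative, for all groups of non-zero Euler characteristic and all $d\equiv7,8,9\pmod{16}$. To the best of our knowledge, it is the first restriction on limit three-spheres for $\SL(d,\R)$ in these dimensions.

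\subsection{Other split groups}\label{ssec:split}
We shall derive Theorem \ref{thm:A} from a statement valid for every split group. Here and below, $G$ is a connected linear real semisimple Lie group which is split over $\R$, and all representations of $G$ are real and finite-dimensional.

\begin{thma}\label{thm:C}
Let $\Gamma<G$ be a Borel Anosov subgroup with $\partial\Gamma\cong S^{n-1}$, where $n$ is a positive multiple of $4$, and suppose that $\chi(\Gamma)\ne0$. Then the longest element of the Weyl group is represented by an involution $w\in G$ with the following property: in every representation of $G$, the $(-1)$-eigenspace of $w$ has dimension divisible by $2^{\varphi(n)}$.
\end{thma}

\begin{cora}\label{cor:D}
Let $G$ be simple, and let $\Gamma<G$ be a Borel Anosov subgroup with $\partial\Gamma\cong S^{n-1}$. Suppose either that $n\ge5$, or that $n=4$ and $\chi(\Gamma)\neq0$. Then $G$ has one of the following types:
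\begin{itemize}
\item[(i)] $A_{d-1}$, with $d\equiv0,\pm1\pmod{16}$;
\item[(ii)] $B_r$, with $r\equiv0,-1\pmod 8$;
\item[(iii)] $D_r$, with $r\equiv0,\pm1\pmod 8$;
\item[(iv)] $E_8$.
\end{itemize}
\end{cora}

In particular, $\SO_0(4,4)$ and the split forms of $F_4$ and $E_6$ contain no Borel Anosov fundamental group of a closed negatively curved four-manifold. The exclusion of the types $C_r$, $E_7$, $G_2$ and $B_3$ was already known, with no assumption on $\chi$; see \cite{DGR24,KN26,Li26}.

\subsection{Limit spheres and characteristic classes}\label{ssec:charclasses}
Let $K$ be a maximal compact subgroup of $G$. Since $G$ is split, $K$ is a finite cover of the full flag manifold. For $n\ge3$ the limit map therefore lifts to a map $f\colon\partial\Gamma\to K$, which we call a \emph{framing} of the limit sphere. The main step towards Theorem \ref{thm:C} is the following vanishing result.

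\begin{thma}\label{thm:E}
Under the assumptions of Theorem \ref{thm:C}, let $f$ be a framing of the limit sphere and let $\tau\colon G\to\GL(V)$ be a representation. Then $\tau\circ f\colon S^{n-1}\to\GL(V)$ is stably null-homotopic.
\end{thma}

Roughly speaking, the limit flags trivialise the flat bundle associated with $\tau$ after pulling it back to a sphere bundle with fibre $\partial\Gamma$. This expresses a Pontryagin class of the flat bundle as the product of the homotopy class of $f$ and the Euler class of the sphere bundle, and flatness forces this product to vanish. On the other hand, transversality makes $f$ equivariant, up to homotopy, for the antipodal map. A null-homotopy extends this symmetry from $S^{n-1}$ to $S^n$, where Adams' computation of $KO(\RP^n)$ applies.

For surface groups, invariants coming from the reduction of the flat bundle over the unit tangent bundle were introduced by Guichard--Wienhard \cite{GW10}. Faraco--Rungi \cite{FR26} combined this reduction with the fibrewise antipodal map to prove that non-Hitchin Anosov representations into $\SL(3,\R)$ satisfy $w_2\equiv g-1\pmod2$. The same result was obtained independently in \cite{BCP26} and \cite{KN26}, and the latter paper gives a general formula in degree two. We use the same two tools, the reduction and the antipodal symmetry, in degree $n$. There the relevant characteristic class has infinite order, so the outcome is a non-existence theorem. The use of K-theory to bound transverse spheres is due to \cite{ER}; see also \cite{KMT26} for related obstructions to compact quotients.

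We stress that our results do not answer Sambarino's question in full. They say nothing about closed three-manifolds or about groups whose boundary is not a sphere, and they do not cover three-spheres when $\chi(\Gamma)=0$. Moreover, Remark \ref{rmk:sharp} shows that the method cannot exclude $d=16$.

\begin{ques}
Does the fundamental group of some closed hyperbolic four-manifold admit a Borel Anosov representation into $\SL(d,\R)$, for some $d\equiv0,\pm1\pmod{16}$?
\end{ques}

\subsection{Structure of paper}
In \S\ref{sec:framings}, we recall the notions we need, construct the framing and establish its symmetry. The sphere bundle with fibre $\partial\Gamma$ is studied in \S\ref{sec:boundary}, where the Euler characteristic enters and Theorem \ref{thm:E} is proved. Lastly, \S\ref{sec:ktheory} contains the K-theoretic argument and the proofs of the remaining statements.

\section{Borel Anosov groups and framed limit spheres}\label{sec:framings}

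The purpose of this section is to turn the two basic properties of a limit map, equivariance and transversality, into properties of a map with values in $G$.

\subsection{Basic definitions}\label{ssec:defs}
Fix an Iwasawa decomposition $G=KAN$, and let $\mathfrak a$ be the Lie algebra of $A$. Since $G$ is split and linear, the centraliser $M_0$ of $\mathfrak a$ in $K$ is finite. We set
\[
R=AN,\qquad P=M_0AN.
\]
The group $R$ is diffeomorphic to a Euclidean space. The natural map $K\to G/R$ is a diffeomorphism, and $G/R\to G/P$ is a finite $G$-equivariant covering of the full flag manifold.

Let $W_0\subset N_K(\mathfrak a)$ be the finite set of representatives of the longest element $w_0$ of the Weyl group. It is stable under inversion, because $w_0$ has order two. By the Bruhat decomposition, see \cite[Chapter VII]{Kna02}, the map
\begin{equation}\label{eq:bruhat}
N\times W_0\times A\times N\longrightarrow G,\qquad (u,w,a,u')\longmapsto u\,w\,a\,u',
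\end{equation}
is a diffeomorphism onto the open cell $Pw_0P$. Two flags $gP$ and $hP$ are \emph{transverse} if $g^{-1}h$ lies in this cell.

\begin{defn}
Let $\mu\colon G\to\mathfrak a$ be the Cartan projection. A finitely generated subgroup $\Gamma<G$ is \emph{Borel Anosov} if there are $c,C>0$ such that $\alpha(\mu(\gamma))\ge c|\gamma|-C$ for every simple root $\alpha$ and every $\gamma\in\Gamma$, where $|\cdot|$ is a word length.
\end{defn}

Such a group is discrete and word hyperbolic, and it admits a continuous $\Gamma$-equivariant \emph{limit map} $\xi\colon\partial\Gamma\to G/P$ sending distinct points to transverse flags; see \cite{GW12,KLP18,BPS19}. We shall use no other property of Anosov groups. A Borel Anosov representation of a torsion-free group is an isomorphism onto a Borel Anosov subgroup.

By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. The latter has a finite classifying space, and $\chi(\Gamma)$ is defined as $\chi(\Gamma')/[\Gamma:\Gamma']$. Passing to a subgroup of finite index changes neither the boundary, nor the limit map, nor the condition $\chi\neq0$.

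\subsection{The framing and its symmetry}\label{ssec:framing}
For the rest of this section, $\Gamma<G$ is Borel Anosov and $\partial\Gamma$ is homeomorphic to $S^{n-1}$, with $n\ge3$. We fix a homeomorphism and use it to identify the two spaces. In particular, $\partial\Gamma$ carries an antipodal map $x\mapsto-x$, which is not assumed to be related to the action of $\Gamma$.

\begin{defn}
A \emph{framing} of the limit sphere is a continuous map $f\colon\partial\Gamma\to K$ such that $\xi(x)=f(x)P$ for every $x\in\partial\Gamma$.
\end{defn}

\begin{lem}\label{lem:framing}
Framings exist. For every framing $f$, there is a subgroup $\Gamma_0<\Gamma$ of finite index such that
\begin{equation}\label{eq:equivariance}
\gamma f(x)R=f(\gamma x)R\qquad\text{for all }\gamma\in\Gamma_0,\ x\in\partial\Gamma.
\end{equation}
\end{lem}

\begin{proof}
Under the identification $K\cong G/R$, framings are the lifts of $\xi$ to the finite covering $G/R\to G/P$. As $S^{n-1}$ is simply connected, they form a non-empty finite set. Since $\xi$ is equivariant, $\Gamma$ acts on this set by $(\gamma\cdot\eta)(x)=\gamma\,\eta(\gamma^{-1}x)$. It suffices to take for $\Gamma_0$ the stabiliser of $f$.
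\end{proof}

\begin{prop}\label{prop:symmetry}
Let $f$ be a framing. There are an involution $w\in W_0$ and a continuous map $h\colon S^{n-1}\to G$, homotopic to $f$, such that
\begin{equation}\label{eq:symmetry}
h(-x)=h(x)\,w\qquad\text{for all }x\in S^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
By transversality and \eqref{eq:bruhat}, we may write uniquely
\[
f(x)^{-1}f(-x)=u(x)\,w\,a(x)\,u'(x),
\]
where $u,u'\colon S^{n-1}\to N$ and $a\colon S^{n-1}\to A$ are continuous. The element $w\in W_0$ does not depend on $x$, because the sphere is connected. Taking inverses gives
\[
f(-x)^{-1}f(x)=u'(x)^{-1}\,w^{-1}\,\big(w\,a(x)^{-1}w^{-1}\big)\,u(x)^{-1}.
\]
The left-hand side also equals $u(-x)\,w\,a(-x)\,u'(-x)$. By uniqueness,
\begin{equation}\label{eq:relations}
w^2=1,\qquad u(-x)=u'(x)^{-1},\qquad a(-x)=w\,a(x)^{-1}w.
\end{equation}
Set $g(x)=f(x)u(x)$. Then
\[
g(-x)=f(-x)\,u'(x)^{-1}=g(x)\,w\,a(x).
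\]
It remains to remove the factor $a(x)$. Every element of $A$ has a unique square root in $A$, which depends continuously on it. Define
\[
h(x)=g(x)\,w\,a(x)^{1/2}\,w .
\]
The last identity in \eqref{eq:relations} gives $w\,a(-x)^{1/2}w=a(x)^{-1/2}$. Hence
\[
h(-x)=g(x)\,w\,a(x)\,a(x)^{-1/2}=g(x)\,w\,a(x)^{1/2}=h(x)\,w .
\]
Finally, $f(x)^{-1}h(x)$ takes values in the contractible group $R$, so $h$ is homotopic to $f$.
\end{proof}

\section{The boundary bundle}\label{sec:boundary}

We now turn to the action of the group on its boundary. Throughout this section, cohomology is singular cohomology with rational coefficients.

\subsection{Cohomology of the boundary bundle}\label{ssec:euler}
Let $\Gamma$ be a torsion-free hyperbolic group with $\partial\Gamma\cong S^{n-1}$ and $n\ge2$. We need the following theorem.

\begin{thm}[Bestvina--Mess \cite{BM91}]\label{thm:BM}
There is a contractible, locally finite simplicial complex $X$ on which $\Gamma$ acts freely and cocompactly, with the following property. The union $\overline X=X\cup\partial\Gamma$ is a compact, metrisable, contractible space which contains $X$ as an open subset, and on which $\Gamma$ acts by homeomorphisms.
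\end{thm}

Embed the finite complex $X/\Gamma$ in some Euclidean space $\R^m$, and let $B$ be a smooth compact regular neighbourhood of it. Thus $B$ is a connected, oriented, aspherical $m$-manifold with boundary, $\pi_1(B)=\Gamma$ and $\chi(B)=\chi(\Gamma)$. Let $\widetilde B$ be its universal cover. We consider the fibre bundles
\begin{equation}\label{eq:bundles}
\Sigma=\big(\widetilde B\times\partial\Gamma\big)/\Gamma\ \subset\ D=\big(\widetilde B\times\overline X\big)/\Gamma\ \xrightarrow{\ \pi\ }\ B,
\end{equation}
and we call $\Sigma$ the \emph{boundary bundle}.

When $\Gamma$ is the fundamental group of a closed negatively curved manifold, $\Sigma$ is a model for the unit tangent bundle, and the next statement follows from the Gysin sequence. The proof below adapts the usual computation of the self-intersection of the diagonal, and does not require $\Gamma$ to be the fundamental group of a closed manifold.

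\begin{prop}\label{prop:euler}
If $\chi(\Gamma)\ne0$, then the restriction $H^{n-1}(\Sigma)\to H^{n-1}(\partial\Gamma)$ to a fibre is the zero map.
\end{prop}

\begin{proof}
Set $D_\partial=\pi^{-1}(\partial B)$, and let
\[
j^*\colon H^m(D,\Sigma\cup D_\partial)\longrightarrow H^m(D,D_\partial)
\]
be the restriction map. Suppose that some $c\in H^{n-1}(\Sigma)$ is non-zero on a fibre. We first show that $j^*=0$, and then that this forces $\chi(\Gamma)=0$.

Let $U=\delta c\in H^n(D,\Sigma)$. Since $\overline X$ is contractible, $H^*(\overline X,\partial\Gamma)$ is one-dimensional and concentrated in degree $n$, and the coboundary $H^{n-1}(\partial\Gamma)\to H^n(\overline X,\partial\Gamma)$ is an isomorphism. Hence $U$ restricts to a basis of $H^*(\overline X,\partial\Gamma)$ on one fibre, and so on every fibre. We apply the Leray--Hirsch theorem for pairs \cite[Theorem 5.7.9]{Spa66} over $B$ and over $\partial B$. The couple $\{\Sigma,D_\partial\}$ is excisive because $\partial B$ has a collar, so the five lemma gives an isomorphism
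\[
H^{m-n}(B,\partial B)\longrightarrow H^m(D,\Sigma\cup D_\partial),\qquad \beta\longmapsto\pi^*\beta\smile U .
\]
As $U$ is a coboundary, its image in $H^n(D)$ is zero. Therefore $j^*(\pi^*\beta\smile U)=0$ for every $\beta$, that is, $j^*=0$.

Let $\widetilde B^\circ$ be the interior of $\widetilde B$, and consider the manifold $Y=(\widetilde B\times\widetilde B^\circ)/\Gamma$. The image $\Delta\subset Y$ of the diagonal is a closed subset and a co-oriented submanifold of codimension $m$, disjoint from $\partial Y$. Let $t\in H^m(Y,Y\setminus\Delta)$ be its Thom class. Every equivariant map $\theta\colon\widetilde B\to\widetilde B^\circ$ defines a map of pairs
\[
\sigma_\theta\colon(B,\partial B)\longrightarrow(Y,Y\setminus\Delta),\qquad[b]\longmapsto[b,\theta(b)].
\]
Since $\widetilde B^\circ$ is contractible, any two such maps $\theta$ are equivariantly homotopic. The class $\sigma_\theta^*t$ is thus independent of $\theta$.

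To compute it, choose a Morse function on $B$ which is constant and maximal on $\partial B$, with no critical point there. Let $\theta$ be the lift of the time-one map of its downward gradient flow. Then $\sigma_\theta$ meets $\Delta$ exactly at the critical points. The intersections are transverse, and a critical point of index $i$ contributes $(-1)^i$, up to a global sign. Consequently,
\begin{equation}\label{eq:index}
\big\langle\sigma_\theta^*t,[B,\partial B]\big\rangle=\pm\chi(B)\qquad\text{for every }\theta .
\end{equation}

We now choose equivariant maps $\phi\colon X\to\widetilde B^\circ$ and $\psi\colon\widetilde B\to X$, which exist because the actions are free and the targets are contractible. On the open subset $D^\circ=(\widetilde B\times X)/\Gamma$ of $D$, define
\[
\Phi\colon D^\circ\longrightarrow Y,\qquad[b,x]\longmapsto[b,\phi(x)].
\]
The set $Z=\Phi^{-1}(\Delta)$ consists of the points $[\phi(x),x]$. It is a continuous image of $X/\Gamma$, hence compact, and it is disjoint from $\Sigma\cup D_\partial$. By excision, $\Phi^*t$ defines a class in $H^m(D,D\setminus Z)$. Let $T\in H^m(D,\Sigma\cup D_\partial)$ be its restriction.

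The section $s\colon(B,\partial B)\to(D,D_\partial)$ given by $s[b]=[b,\psi(b)]$ takes values in $D^\circ$, and $\Phi\circ s=\sigma_{\phi\circ\psi}$. It follows that
\[
\sigma_{\phi\circ\psi}^*t=s^*j^*T=0 .
\]
By \eqref{eq:index}, we conclude that $\chi(\Gamma)=\chi(B)=0$, a contradiction.
\end{proof}

\subsection{Pontryagin classes and the homotopy class of the framing}\label{ssec:pontryagin}
A continuous map $h\colon S^{n-1}\to\GL(V)$ is \emph{stably null-homotopic} if $h\oplus\mathrm{Id}_{\R^l}$ is null-homotopic in $\GL(V\oplus\R^l)$ for some $l$. Equivalently, the vector bundle over $S^n$ with clutching function $h$ is stably trivial. We shall rely on the following classical result.

\begin{thm}[Bott; see \cite{Bot59,BoM58}]\label{thm:bott}
Let $n=4k$, with $k\ge1$. The reduced group $\widetilde{KO}(S^n)$ is infinite cyclic, and its generator has non-zero $k$-th Pontryagin class. In particular, a real vector bundle over $S^n$ is stably trivial if and only if its rational class $p_k$ vanishes.
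\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Write $n=4k$. After passing to a subgroup of finite index, we may assume that $\Gamma$ is torsion-free and that \eqref{eq:equivariance} holds for all $\gamma\in\Gamma$. Let $B$ and $\Sigma$ be as in \S\ref{ssec:euler}, and let $E=(\widetilde B\times V)/\Gamma$ be the flat vector bundle over $B$ defined by $\tau$. By Chern--Weil theory, $p_k(E)=0$ in $H^n(B)$; see \cite[Appendix C]{MS74}.

By \eqref{eq:equivariance}, the diagonal action of $\Gamma$ preserves the set
\[
\big\{(b,x,g)\in\widetilde B\times\partial\Gamma\times G \ \big|\ g\in f(x)R\big\}.
\]
The quotient is a principal $R$-bundle over the compact manifold $\Sigma$. Since $R$ is diffeomorphic to a Euclidean space, this bundle has a section. In other words, there is a continuous map $F\colon\widetilde B\times\partial\Gamma\to G$ such that
\[
F(\gamma b,\gamma x)=\gamma F(b,x),\qquad F(b,x)\in f(x)R .
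\]
It defines a trivialisation of the pull-back of $E$ to $\Sigma$, which sends $([b,x],v)$ to the vector $[b,\tau(F(b,x))v]$.

Let $C$ be the mapping cylinder of $\Sigma\to B$, and pull $E$ back to $C$. By means of the trivialisation over $\Sigma\subset C$, this bundle descends to a vector bundle $\widehat E$ over $C/\Sigma$. Consider the exact sequence
\[
H^{n-1}(\Sigma)\xrightarrow{\ \delta\ }H^n(C,\Sigma)\longrightarrow H^n(C)\cong H^n(B).
\]
The class $p_k(\widehat E)\in H^n(C,\Sigma)$ is sent to $p_k(E)=0$. Hence $p_k(\widehat E)=\delta c$ for some $c\in H^{n-1}(\Sigma)$.

Fix $b\in\widetilde B$. The part of $C$ lying over $[b]$ is the cone on $\partial\Gamma$, and its image in $C/\Sigma$ is an $n$-sphere. Let $\widehat E_b$ be the restriction of $\widehat E$ to this sphere. By naturality of $\delta$ and Proposition \ref{prop:euler},
\[
p_k(\widehat E_b)=\delta\big(c|_{\partial\Gamma}\big)=0 .
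\]
By Theorem \ref{thm:bott}, the bundle $\widehat E_b$ is stably trivial. Its clutching function is $x\mapsto\tau(F(b,x))$, which is homotopic to $\tau\circ f$ because $R$ is contractible. Therefore $\tau\circ f$ is stably null-homotopic, as desired.
\end{proof}

\section{Real K-theory and proofs of the main results}\label{sec:ktheory}

In this last section we compare the symmetry given by Proposition \ref{prop:symmetry} with the null-homotopy given by Theorem \ref{thm:E}.

\subsection{Equivariant maps on spheres}\label{ssec:adams}
Let $L$ denote the tautological line bundle over $\RP^n$, and let $\varphi$ be the function defined in \eqref{eq:phi}.

\begin{thm}[Adams {\cite[Theorem 7.4]{Ada62}}]\label{thm:adams}
The group $\widetilde{KO}(\RP^n)$ is cyclic of order $2^{\varphi(n)}$ and is generated by $[L]-1$.
\end{thm}

\begin{lem}\label{lem:divisibility}
Let $w\in\GL(V)$ be an involution whose $(-1)$-eigenspace has dimension $q$. Let $h\colon S^{n-1}\to\GL(V)$, with $n\ge2$, be a continuous map satisfying $h(-x)=h(x)w$. Then the following statements hold:
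\begin{itemize}
\item[(i)] $q$ is divisible by $2^{\varphi(n-1)}$;
\item[(ii)] if $h$ is stably null-homotopic, then $q$ is divisible by $2^{\varphi(n)}$.
\end{itemize}
\end{lem}

\begin{proof}
The quotient of $S^{n-1}\times V$ by the involution $(x,v)\mapsto(-x,wv)$ is a vector bundle over $\RP^{n-1}$. It is the sum of $q$ copies of $L$ and a trivial bundle. The map $(x,v)\mapsto h(x)v$ is invariant under this involution, so it trivialises the bundle. Thus $q([L]-1)=0$, and (i) follows from Theorem \ref{thm:adams}.

For (ii), replace $V$, $h$ and $w$ by $V\oplus\R^l$, $h\oplus\mathrm{Id}$ and $w\oplus\mathrm{Id}$. This does not change $q$, so we may assume that $h$ is null-homotopic. Regard $S^{n-1}$ as the equator of $S^n$, and extend $h$ to a continuous map $H$ on the closed upper hemisphere. On the closed lower hemisphere, set $H(x)=H(-x)w$. The two definitions agree on the equator, where $h(-x)w=h(x)w^2=h(x)$. The resulting map $H\colon S^n\to\GL(V)$ satisfies $H(-x)=H(x)w$, and we conclude by applying (i) to $H$.
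\end{proof}

\subsection{Main results and applications}\label{ssec:main}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose a framing $f$, and let $w$ and $h$ be given by Proposition \ref{prop:symmetry}. For every representation $\tau$ of $G$, the map $\tau\circ h$ satisfies $\tau(h(-x))=\tau(h(x))\tau(w)$. It is homotopic to $\tau\circ f$, which is stably null-homotopic by Theorem \ref{thm:E}. The conclusion follows from Lemma \ref{lem:divisibility}(ii).
\end{proof}

\begin{rmk}\label{rmk:transversality}
If we use Lemma \ref{lem:divisibility}(i) instead, the same proof gives divisibility by $2^{\varphi(n-1)}$, for every $n\ge3$ and with no assumption on $\chi(\Gamma)$. This weaker statement uses only the transversality of the limit sphere; compare \cite{ER}. When $4$ divides $n$, we have $\varphi(n)=\varphi(n-1)+1$, which accounts for the factor of two gained in Theorem \ref{thm:C}.
\end{rmk}

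To apply Theorem \ref{thm:C}, we need to estimate the dimension $q(V)$ of the $(-1)$-eigenspace of an involution $w\in W_0$ in a representation $V$. Write $V=\bigoplus_\lambda V_\lambda$ as the sum of its weight spaces for $\mathfrak a$, and set
\[
z(V)=\sum_{w_0\lambda=\lambda}\dim V_\lambda,\qquad e(V)=\frac{\dim V-z(V)}2 .
\]
If $w_0\lambda\neq\lambda$, then $w$ exchanges $V_\lambda$ and $V_{w_0\lambda}$, so its two eigenspaces in $V_\lambda\oplus V_{w_0\lambda}$ have the same dimension. Therefore
\begin{equation}\label{eq:interval}
e(V)\le q(V)\le e(V)+z(V).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We apply Theorem \ref{thm:C} to the standard representation $V=\R^d$. The element $w_0$ reverses the order of the coordinate axes, so $z(V)=0$ for $d$ even and $z(V)=1$ for $d$ odd. By \eqref{eq:interval}, the integer $2q(V)$ is one of $d-1$, $d$ and $d+1$. Since it is divisible by $2^{\varphi(n)+1}$, the congruence follows.
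\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $\widehat G$ be the group of real points of the simply connected split algebraic group with the same Lie algebra as $G$. It is a finite central cover of $G$. The preimage of $\Gamma$ in $\widehat G$ is Borel Anosov, has the same boundary, and has non-zero Euler characteristic whenever $\Gamma$ does. We may thus assume that $G=\widehat G$.

Note that $\varphi(4)=3$. By Theorem \ref{thm:C} for $n=4$, and by Remark \ref{rmk:transversality} for $n\ge5$, there is an involution $w\in W_0$ such that $8$ divides $q(V)$ for every representation $V$.

The type $C_r$ cannot occur. Indeed, let $v$ be a weight vector of the standard representation, with symplectic form $\omega$. Then $wv$ has the opposite weight, so $\omega(v,wv)\ne0$. On the other hand, $\omega(v,wv)=\omega(wv,w^2v)=-\omega(v,wv)$.

For the other types, except $E_8$, we use the representations in the following table, whose last column comes from \eqref{eq:interval}.
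\begin{center}
\begin{tabular}{lccc}
\toprule
Type & $\dim V$ & $z(V)$ & Possible values of $q(V)$\\
\midrule
$A_{d-1}$, $d$ even & $d$ & $0$ & $d/2$\\
$A_{d-1}$, $d$ odd & $d$ & $1$ & $(d\pm1)/2$\\
$B_r$ & $2r+1$ & $1$ & $r,\ r+1$\\
$D_r$, $r$ even & $2r$ & $0$ & $r$\\
$D_r$, $r$ odd & $2r$ & $2$ & $r-1,\ r,\ r+1$\\
$G_2$ & $7$ & $1$ & $3,\ 4$\\
$F_4$ & $26$ & $2$ & $12,\ 13,\ 14$\\
$E_6$ & $27$ & $3$ & $12,\ 13,\ 14,\ 15$\\
$E_7$ & $56$ & $0$ & $28$\\
\bottomrule
\end{tabular}
\end{center}
Let us justify the values of $z(V)$. Type $A$ was treated above. For $B_r$, $G_2$, $F_4$, $E_7$ and $D_r$ with $r$ even, we have $w_0=-1$, so $z(V)$ is the multiplicity of the zero weight. For $D_r$ with $r$ odd, $w_0$ fixes exactly the two weights $\pm\varepsilon_r$. For $E_6$, the map $-w_0$ is the diagram involution, and the weights fixed by $w_0$ are those which vanish on the Cartan subspace of $F_4\subset E_6$. There are three of them, since $V$ restricts to $F_4$ as the sum of the $26$-dimensional representation and a trivial one.

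The last four rows contain no multiple of $8$. The first five rows give the conditions (i), (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Let $n=\dim M$. The group $\pi_1(M)$ is torsion-free, so it is isomorphic to its image, and its boundary is $S^{n-1}$. If $n=4$, then $\chi(M)>0$ by Milnor's theorem on the Gauss--Bonnet integrand; see \cite{Che55}. In all cases Corollary \ref{cor:D} applies, and its proof in type $A_{d-1}$ gives the stated congruence.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The homotopy class of the framing gives no obstruction for $n=4$ and $d=16$. Let $f\colon S^3\to\SO(8)$ frame a transverse sphere in the flag manifold of $\R^8$, as provided by \cite{ER}, and let $f'$ be the composition of $f$ with a reflection of $S^3$. Denote by $e_1,\dots,e_8$ and $e_1',\dots,e_8'$ the columns of $f$ and $f'$, viewed in the two summands of $\R^8\oplus\R^8$. The ordered basis
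\[
e_1,e_1',\dots,e_4,e_4',\ e_5',e_5,\dots,e_8',e_8
\]
defines a map from $S^3$ to the flag manifold of $\R^{16}$. If its first $j$ vectors include $i$ columns of $f$ and $i'$ columns of $f'$, then its first $16-j$ vectors include $8-i$ and $8-i'$ of them, respectively. Hence this sphere is transverse. The stable class of its framing is $[f]+[f']=0$.
\end{rmk}

\end{document}
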